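\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=2.25cm,vmargin=2.75cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bL}{\overline{\mathcal L}}
\newcommand{\bR}{\overline R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}[section]
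\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Collision and Release of a Rigid Body\\ in Navier--Stokes Flow Bounded by Porous Walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a heavy rigid body in a three-dimensional, incompressible Navier--Stokes fluid confined between porous walls. The fluid adheres to the body. It is coupled to the walls through Darcy's law, the balance of total normal stress, and the Beavers--Joseph--Saffman condition. The walls may be thin porous layers, thick beds, or multilayered media. For a Lipschitz body of any shape and any data of finite energy, we construct a global weak solution in which the contact force is a measure, and we show that every weak solution collides with the floor in finite time. For a ball of radius $a$ and apparent weight $F$, we prove that the first contact occurs at the time
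\[
\frac{6\pi\mu a^2}{F}\Big(\frac14\log\frac a{h_*}+\frac34\log\frac a{h_*+b}\Big)+O(1),
\]
where $\mu$ is the viscosity, $b$ is the slip length, and $h_*$ is an explicit length which vanishes with the permeability. The remainder is bounded uniformly for small $h_*$ and $b\le a$, with no smallness condition on the data. The same law governs release from contact. The proof rests on estimates for a nonlocal Reynolds equation which are uniform up to contact.
\end{abstract}

\section{Introduction and Literature Review}

A solid can reach a wall in a viscous fluid only by expelling the film that separates the two. For a ball of radius $a$ at distance $h$ from an impermeable no-slip wall, the Stokes drag is asymptotic to $6\pi\mu a^2|\dot h|/h$ \cite{Brenner,CoxBrenner}. Since $1/h$ is not integrable, a constant force cannot close the gap in finite time. This is the \emph{no-collision paradox}. It persists for the Navier--Stokes equations, as shown by Hesla \cite{Hesla} and Hillairet \cite{Hillairet} in two dimensions, and by Hillairet and Takahashi \cite{HT} in three. Global weak solutions of the no-slip problem were constructed in \cite{SST,Feireisl}.

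Several changes to the model allow contact. They include rough boundaries \cite{GH10}, Tresca conditions \cite{HTresca}, and Navier slip \cite{GHW}; see \cite{Oschmann} for a survey and \cite{TW} for an elastic structure with slip. G\'erard-Varet, Hillairet and Wang \cite{GHW} showed that a ball collides with a wall if the fluid slips on both surfaces, and does not if it slips only on the wall. With slip on both surfaces, the weak solutions of \cite{GH14} exist up to the first collision. Global weak solutions with slip on the body alone were obtained in \cite{CN}.

In filtration, in the lubrication of joints, and in the contact of rough surfaces, the fluid has another way out: it can seep \emph{through} the wall. Calculations for Stokes flow and in the lubrication approximation have long predicted that permeability makes the drag at contact finite \cite{Goren,Nir,Sherwood,RHLS,KWDM,KSF,RL}. Porous layers have also become a way to model contact in computational fluid-structure interaction \cite{Ager,BFFG}. In particular, the thin Darcy layer of Burman, Fern\'andez, Frei and Gerosa \cite{BFFG} is part of the recent benchmark \cite{Benchmark}.

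\textbf{The question addressed here is whether permeability resolves the paradox for the three-dimensional Navier--Stokes equations, and if so, when contact occurs.} The closest earlier result is due to Champion, Fern\'andez, Grandmont, Vergnet and Vidrascu \cite{CFGVV}. By estimating the Stokes drag, they proved that the model of \cite{BFFG} allows a rigid disk in the plane to touch a horizontal wall. We are not aware of a collision theorem for a porous wall in three dimensions, of an existence theory through such collisions, or of a rigorous asymptotic formula for the contact time.

\textbf{We provide all three.} We construct global weak solutions for a body of arbitrary Lipschitz shape. We show that every weak solution reaches the floor, and that in the long run the contact force carries the apparent weight of the body. For a ball, we determine the contact time and the release time up to a bounded error as the permeability tends to zero. The wall enters only through a Fourier multiplier with two monotonicity properties, so thin layers, thick beds and stratified media are treated together.

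The main difficulty is uniformity. The drag saturates at a value of order $1/h_*$, and the dissipation of a weak solution is not known to be as small as quasi-static theory predicts. We therefore need a test function which is almost an exact Stokes flow at all gap widths, including those far below $h_*$. Testing the momentum equation with an approximate Stokes flow is the method of \cite{Hillairet,HT,GHW}, and such flows are built from a Reynolds pressure in \cite{HK}. Nonlocal Reynolds equations for permeable surfaces appear in the physical literature, see \cite{RL}. Our equation has no explicit solution and degenerates at contact. We estimate it by combining the coercivity of the film with that of the wall.

We close with the limits of the analysis. The body is rigid, and the sharp asymptotics are proved only for a ball. We prescribe no restitution law and do not claim uniqueness; instead, the contact results hold for \emph{every} weak solution. Finally, the stress balance on the wall includes the dynamic pressure, as in \cite{GR}. This term is absent from \cite{BFFG}, and is needed for the energy inequality.

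\section{Mathematical Formulation}

\subsection{Spatial Domain}
Let $\T=(\R/\ell\mathbb Z)^2$ and $\Omega=\T\times(0,L)$. The floor is $\Gamma_-=\T\times\{0\}$, the ceiling is $\Gamma_+=\T\times\{L\}$, and $\Gamma=\Gamma_-\cup\Gamma_+$ has outer normal $n$. A prime denotes the horizontal part of a vector.

The reference body $S$ is the closure of a bounded Lipschitz domain with centroid at the origin. We set $a=\max_{y\in S}|y|$ and assume $2a<\min(\ell,L)$. At time $t$ the body occupies
\[
S(t)=X(t)+A(t)S\subset\overline\Omega,\qquad X(t)\in\R^3,\quad A(t)\in SO(3),
\]
where horizontal coordinates are taken modulo $\ell$. Its velocities $V,\omega$ are defined by $\dot X=V$ and $\dot Ay=\omega\times Ay$.

\subsection{Mathematical Models}

\subsubsection{The Fluid and the Body}
The fluid has density $\rho_f$ and viscosity $\mu$. After subtracting the hydrostatic pressure, its equations are
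\begin{equation}\label{NS}
\rho_f(\partial_tu+u\cdot\nabla u)=\dv\sigma,\qquad \dv u=0,\qquad \sigma=2\mu D(u)-pI\qquad\text{in }\Omega\setminus S(t),
\end{equation}
where $D(u)$ is the symmetric gradient. The body has constant density $\rho_s>\rho_f$, inertia tensor $\cI_s(t)$, and apparent weight $F=(\rho_s-\rho_f)|S|g>0$. With $\nu$ the normal pointing out of the body,
\begin{equation}\label{Newton}
\begin{aligned}
\rho_s|S|\dot V&=\int_{\partial S(t)}\sigma\nu-Fe_3+\int_Se_3\,d(\lambda_--\lambda_+),\\
\frac d{dt}(\cI_s\omega)&=\int_{\partial S(t)}(x-X)\times\sigma\nu+\int_SAy\times e_3\,d(\lambda_--\lambda_+).
\end{aligned}
\end{equation}
The frictionless contact forces $\lambda_\pm\ge0$ act only at points $y$ with $X+Ay\in\Gamma_\pm$.

\subsubsection{The Porous Walls}
A pore pressure $P$ on the face of a horizontally homogeneous Darcy medium drives a flux $\Lambda P$ into it. Here $\Lambda$ is a Fourier multiplier on $\T$ with symbol $\Lambda(|\xi|)$, $\xi\in(2\pi/\ell)\mathbb Z^2$. The back of each wall is sealed, so $\Lambda(0)=0$.

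\begin{assumption}\label{wall}
For $s>0$, the function $\Lambda(s)$ is positive and nondecreasing, and $\Lambda(s)/s^2$ is nonincreasing.
\end{assumption}

This assumption is in force throughout. It covers the following walls.
\begin{enumerate}
\item \emph{A bed} of permeability $k$ and depth $\varepsilon\in(0,\infty]$: $\Lambda(s)=\mu^{-1}ks\tanh(\varepsilon s)$.
\item \emph{The thin layer} of \cite{BFFG}, with thickness $\varepsilon$ and conductivities $K_n,K_\tau$:
\[
\frac1{\Lambda(s)}=\frac{\varepsilon}{4K_n}+\frac1{\varepsilon K_\tau s^2}.
\]
\item \emph{A multilayered bed} whose permeabilities $k_n(z),k_\tau(z)$ lie between positive constants:
\[
\Lambda(s)=\mu^{-1}\min\Big\{\int_0^\varepsilon \big(k_n|\partial_zf|^2+k_\tau s^2f^2\big)dz\;:\;f(0)=1\Big\}.
\]
\end{enumerate}
Assumption \ref{wall} makes $\Lambda$ continuous on $(0,\infty)$. Hence there is a unique \emph{seepage length} $h_*>0$ such that
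\begin{equation}\label{hstar}
\mu a\,\Lambda\big((ah_*)^{-1/2}\big)=h_*^2 .
\end{equation}
It is the gap width at which escape through the wall and escape along the film are comparable.

\subsubsection{Coupling and Initial Conditions}
The fluid adheres to the body:
\begin{equation}\label{noslip}
u=V+\omega\times(x-X)\qquad\text{on }\partial S(t).
\end{equation}
On $\Gamma$ we impose conservation of mass, the balance of total normal stress, and the Beavers--Joseph--Saffman condition \cite{Saffman} with slip length $b>0$:
\begin{equation}\label{BJS}
u\cdot n=\Lambda P,\qquad P=-\sigma n\cdot n+\frac{\rho_f}2|u|^2,\qquad (\sigma n)'=-\frac\mu b\,u'.
\end{equation}
We extend $u$ to $S(t)$ by the rigid field in \eqref{noslip}, and prescribe
\begin{equation}\label{IC}
X(0)=X^0,\qquad A(0)=A^0,\qquad u(0)=u^0.
\end{equation}
The body may touch a wall initially.

\section{Energy, Function Spaces, and Weak Solutions}

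From now on we choose units in which $a=\mu=\rho_f=1$.

\subsection{Function Spaces}
Let
\[
\cV=\Big\{v\in H^1(\Omega)^3:\ \dv v=0,\ \int_{\Gamma_-}v_3=0\Big\},
\]
and let $\cH$ be its closure in $L^2(\Omega)^3$. A field in $\cV$ has zero flux through every horizontal plane. The operator $\Lambda^{-1}$ is bounded on the functions of mean zero in $L^2(\T)$. Thus
\[
\cB(u,v)=2\int_\Omega D(u):D(v)+\frac1b\int_\Gamma u'\cdot v'+\sum_\pm\int_{\Gamma_\pm}v_3\,\Lambda^{-1}u_3
\]
is a bounded symmetric form on $\cV$. Periodic rigid fields are constant, and a constant field in $\cV$ is horizontal. Korn's second inequality and the usual compactness argument therefore give
\begin{equation}\label{Korn}
\|v\|_{H^1}^2\le C(\ell,L)\max(1,b)\,\cB(v,v),\qquad v\in\cV.
\end{equation}

We fix a smooth function $0\le\vartheta\le1$, equal to $1$ on $[0,1]$ and supported in $[0,\ell/2)$, and put
\begin{equation}\label{zeta}
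J(x')=\tfrac12\vartheta(|x'|)x',\qquad \zeta=\dv J .
\end{equation}
The field $\zeta(x'-X'(t))e_3$ belongs to $\cV$ and equals $e_3$ on $S(t)$, whether or not the body touches a wall.

\subsection{A Formal Energy Identity}
Let $m=(\rho_s-1)|S|$ and $\cI=(1-1/\rho_s)\cI_s$ be the mass and inertia tensor associated with the excess density. If $v$ is rigid on $S(t)$, we write $v=V_v+\omega_v\times(x-X(t))$ there. For two such fields we set
\[
(u,v)_t=\int_\Omega u\cdot v+mV_u\cdot V_v+\cI(t)\omega_u\cdot\omega_v .
\]
Let $\varphi\in\cV$ be rigid on $S(t)$. Multiply \eqref{NS} by $\varphi$ and \eqref{Newton} by $(V_\varphi,\omega_\varphi)$, and add. The tractions on the body cancel. Since $u\cdot\nabla u=\curl u\times u+\nabla|u|^2/2$, the dynamic pressure in \eqref{BJS} cancels as well. We obtain
\begin{multline}\label{formal}
\int_\Omega(\partial_tu+\curl u\times u)\cdot\varphi+m\dot V\cdot V_\varphi+\frac{d}{dt}(\cI\omega)\cdot\omega_\varphi+\cB(u,\varphi)+Fe_3\cdot V_\varphi\\
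=\int_S(V_\varphi+\omega_\varphi\times Ay)\cdot e_3\,d(\lambda_--\lambda_+).
\end{multline}
Away from impacts, the choice $\varphi=u$ gives $\dot E+\cD=0$, where
\[
K=\tfrac12(u,u)_t,\qquad E=K+FX_3,\qquad \cD=\cB(u,u).
\]

\subsection{Weak Formulation}
A \emph{test function} on $[0,T]$ is a field $\varphi\in L^4(0,T;\cV)\cap H^1(0,T;L^2(\Omega)^3)$ such that $\varphi(t)$ is rigid on $S(t)$ for every $t$. If $X$ and $A$ are Lipschitz, then $V_\varphi,\omega_\varphi\in H^1(0,T)$. The initial data are \emph{admissible} if $S(0)\subset\overline\Omega$ and $u^0\in\cH$ is rigid on $S(0)$.

\begin{definition}\label{weak}
We call $(X,A,u,\lambda_\pm)$ a \emph{weak solution} of \eqref{NS}--\eqref{IC} if the following hold.
\begin{enumerate}
\item $X$ and $A$ are Lipschitz on $[0,\infty)$, take their initial values, and $S(t)\subset\overline\Omega$. Moreover, $u\in L^\infty(0,\infty;\cH)\cap L^2(0,\infty;\cV)$, and $u=V+\omega\times(x-X)$ on $S(t)$ for a.e.\ $t$.
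\item $\lambda_\pm$ are nonnegative Radon measures on $[0,\infty)\times S$, supported in $\{(t,y):X(t)+A(t)y\in\Gamma_\pm\}$.
\item For every $T>0$ and every test function with $\varphi(T)=0$,
\begin{multline}\label{WF}
\int_0^T\Big[\int_\Omega\big((\curl u\times u)\cdot\varphi-u\cdot\partial_t\varphi\big)-mV\cdot\dot V_\varphi-\cI\omega\cdot\dot\omega_\varphi+\cB(u,\varphi)+Fe_3\cdot V_\varphi\Big]dt\\
=(u^0,\varphi(0))_0+\int_{[0,T]\times S}(V_\varphi+\omega_\varphi\times Ay)\cdot e_3\,d(\lambda_--\lambda_+).
\end{multline}
\item For all $0\le s<t$ outside a null set which does not contain $0$,
\begin{equation}\label{EI}
E(t)+\int_s^t\cD\le E(s).
\end{equation}
\end{enumerate}
\end{definition}

Multiplying $\varphi$ by cut-off functions of time gives the version of \eqref{WF} on $(s,t)$ with the boundary term $(u,\varphi)_t-(u,\varphi)_s$. It holds for a.e.\ $s<t$, and also for $s=0$. We use it without further comment.

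\begin{remark}
The velocities $V_\varphi,\omega_\varphi$ remain arbitrary during contact. Thus \eqref{WF} retains the full balance of forces on the body at all times.
\end{remark}

\section{Main Results and Outline of the Proofs}

Informally, the results are the following.
\begin{enumerate}
\item \emph{Existence} (Theorem \ref{thm1}). For all admissible data there is a global weak solution.
\item \emph{Collision} (Theorem \ref{thm2}). Every weak solution touches the floor in every sufficiently long time interval.
\item \emph{Contact and release times} (Theorem \ref{thm3}). For a ball, both are given up to $O(1)$ by the formula in the abstract.
\end{enumerate}
For the first result we penalize the rigidity constraint, as in \cite{BCM}, and also the non-penetration constraint. The field $\zeta e_3$ from \eqref{zeta} bounds the contact forces, and it also yields the second result. The third is proved in four steps.
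\begin{enumerate}
\item[(a)] Solve a Reynolds equation for the pressure in the gap, and compute the associated drag.
\item[(b)] Estimate the pressure and the flux uniformly in the gap width and in the wall.
\item[(c)] Lift the flux to a test function. This gives an equation for the gap with errors of size $|\log(h+h_*)|^{1/2}$.
\item[(d)] Show that the energy decays exponentially, uniformly in the wall, so that these errors are integrable.
\end{enumerate}

\section{Main Result I: Existence Through Collisions}

In this section and the next, constants may depend on all parameters and on $E(0)$.

\subsection{The penalized problem}
For $j\in\mathbb N$ we let the fluid fill $\Omega$ and couple it to the body by friction. Write $v=V+\omega\times(x-X)$ and $z=(X+Ay)\cdot e_3$, and define
\[
\cG_j=\frac j2\int_S\dist(z,[0,L])^2\,dy,\qquad \lambda_-^j=j\max(-z,0),\qquad\lambda_+^j=j\max(z-L,0).
\]
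We seek $u,V,\omega$, with $\dot X=V$, $\dot Ay=\omega\times Ay$ and the given initial values, such that
\begin{multline}\label{pen}
\frac d{dt}\Big[\int_\Omega u\cdot\varphi+mV\cdot\alpha+\cI\omega\cdot\beta\Big]+\int_\Omega(\curl u\times u)\cdot\varphi+\cB(u,\varphi)+F\alpha_3\\
+j\int_{S(t)\cap\Omega}(u-v)\cdot\big(\varphi-\alpha-\beta\times(x-X)\big)=\int_S(\alpha+\beta\times Ay)\cdot e_3\,(\lambda^j_--\lambda^j_+)\,dy
\end{multline}
for all $(\varphi,\alpha,\beta)\in\cV\times\R^3\times\R^3$.

Use the Galerkin method with the eigenfunctions of $\cB$ in $\cH$. The resulting system of ordinary differential equations has a continuous right-hand side. Since $\dot\cI\omega\cdot\omega=0$, testing with $(u,V,\omega)$ gives
\begin{equation}\label{penE}
\frac d{dt}(E_j+\cG_j)+\cD_j=0,\qquad \cD_j=\cB(u,u)+j\int_{S(t)\cap\Omega}|u-v|^2,
\end{equation}
where $E_j=\frac12(\|u\|_{L^2}^2+m|V|^2+\cI\omega\cdot\omega)+FX_3$. By Jensen's inequality, $FX_3+\frac12\cG_j$ is bounded below independently of $j$. The Galerkin solutions are therefore global.

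For fixed $j$, the velocities $u$ are bounded in $L^\infty(0,T;\cH)\cap L^2(0,T;\cV)\cap W^{1,4/3}(0,T;\cV')$, and $V,\omega$ are bounded in $W^{1,\infty}(0,T)$. The Aubin--Lions and Arzel\`a--Ascoli theorems give a solution $(u_j,V_j,\omega_j,X_j,A_j)$ of \eqref{pen}. It satisfies \eqref{penE} as an inequality of the form \eqref{EI}. By density, \eqref{pen} can be tested with time-dependent $\varphi\in L^4(0,T;\cV)\cap H^1(0,T;L^2)$ and $\alpha,\beta\in H^1(0,T)$.

\subsection{Uniform estimates}
By \eqref{penE}, the functions $\|u_j\|_{L^2}$, $V_j$, $\omega_j$, $\cG_j$ and the integrals $\int_0^\infty\cD_j$ are bounded independently of $j$. Along a subsequence, $(u_j,V_j,\omega_j)$ converges weakly-$*$ to $(u,V,\omega)$, and $(X_j,A_j)$ converges locally uniformly to $(X,A)$. The bound on $\cG_j$ gives $S(t)\subset\overline\Omega$. The bound on $\int\cD_j$ gives $u=v$ on $S(t)$. Thus item 1 of Definition \ref{weak} holds.

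\begin{lemma}\label{forces}
For every $T$, the functions $\lambda^j_\pm$ are bounded in $L^1((0,T)\times S)$, and $\int_0^T\cG_j\to0$.
\end{lemma}

\begin{proof}
Test \eqref{pen} with $\alpha=(L/2-X_{j,3})e_3$, $\beta=0$ and $\varphi=\zeta(x'-X_j')\alpha$. The friction term vanishes, and the time integrals of the other terms on the left are bounded by the energy estimate. Where $\lambda^j_->0$ we have $X_{j,3}\le1$, and where $\lambda_+^j>0$ we have $X_{j,3}\ge L-1$. The right-hand side is thus at least $(L/2-1)\int_S(\lambda_-^j+\lambda_+^j)$. This proves the first claim. The second follows from
\[
2\cG_j=\int_S\dist(z,[0,L])(\lambda^j_-+\lambda^j_+)\,dy,
\]
since the distance tends to zero uniformly on $[0,T]\times S$.
\end{proof}

We may therefore assume that $\lambda^j_\pm$ converge weakly-$*$ to measures $\lambda_\pm$. These satisfy item 2, because $\lambda_\pm^j$ vanishes for large $j$ on any compact set disjoint from the limiting contact set.

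\subsection{Compactness}
We use two standard facts about a bounded Lipschitz domain $U$; see \cite[Chapter III]{Galdi}. The divergence has a bounded linear right inverse from the mean-zero functions in $L^2(U)$ to $H^1_0(U)^3$. Also, smooth compactly supported solenoidal fields are dense among the solenoidal fields in $H^1_0(U)^3$.

\begin{lemma}\label{density}
Every $\varphi\in\cV$ which is rigid on $S(t)$ is a limit in $\cV$ of fields which equal the same rigid field near $S(t)$. Likewise, every test function with $\varphi(T)=0$ is a limit, in $L^4(0,T;\cV)\cap H^1(0,T;L^2)$, of test functions which vanish at $T$ and equal $V_\varphi+\omega_\varphi\times(x-X)$ on a neighborhood of $S(t)$ of width independent of $t$.
\end{lemma}

\begin{proof}
We prove the second claim; the same construction at a fixed time proves the first. For $-L/2<x_3<0$ put
\[
\varphi'(x',x_3)=-3\varphi'(x',-x_3)+4\varphi'(x',-2x_3),\qquad
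\varphi_3(x',x_3)=3\varphi_3(x',-x_3)-2\varphi_3(x',-2x_3),
\]
and proceed similarly above $\Gamma_+$. This extension is bounded in $L^2$ and $H^1$, and it is solenoidal.

Fix $1<r_1<r_2<\min(\ell,L)/2$. On the ball $B_{r_2}$ define
\[
\psi(t,y)=A^T\big(\varphi(t,X+Ay)-V_\varphi-\omega_\varphi\times Ay\big).
\]
This field is solenoidal, vanishes on $S$, and lies in $L^4(0,T;H^1)\cap H^1(0,T;L^2)$. Cut it off in $B_{r_2}\setminus \overline{B}_{r_1}$ and correct the divergence in that shell. The result $\widetilde\psi$ has the same regularity, equals $\psi$ on $B_{r_1}$, and takes values in the solenoidal fields of $H^1_0(B_{r_2}\setminus S)^3$.

By regularization in time and density in space, $\widetilde\psi$ is a limit in this topology of finite sums $\psi^k$ of terms $f(t)e(y)$. Here $f$ is smooth, $f(T)=0$, and $e\in C_c^\infty(B_{r_2}\setminus S)^3$ is solenoidal. Set
\[
\varphi^k(t,x)=\varphi(t,x)+A\,(\psi^k-\widetilde\psi)\big(t,A^T(x-X)\big),\qquad x\in\Omega.
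\]
The added field is solenoidal and supported in a ball, so it has no flux through $\Gamma_-$. The fields $\varphi^k$ have the required properties.
\end{proof}

The next argument is in the spirit of the criteria for compactness in measure in \cite{RS}.

\begin{lemma}\label{strong}
Along a subsequence, $(u_j,V_j,\omega_j)\to(u,V,\omega)$ in $L^2(0,T;\cH\times\R^3\times\R^3)$ for every $T$.
\end{lemma}

\begin{proof}
For rational $t_0\ge0$ and large $k\in\mathbb N$, consider the fields in $\cV$ which equal a rigid field on the $1/k$-neighborhood of $S(t_0)$. Choose a countable dense subset of them, and let $\varphi$ belong to it. There is $c>0$, independent of $t_0$ and $k$, such that the $j$-th body stays in this neighborhood when $|t-t_0|<c/k$ and $j$ is large.

On this interval, test \eqref{pen} with $\varphi$ and the coefficients $\alpha_j(t),\beta$ of its rigid part relative to $X_j(t)$. The friction term vanishes. By the energy estimate and Lemma \ref{forces}, the function
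\begin{equation}\label{mom}
t\mapsto\int_\Omega u_j\cdot\varphi+mV_j\cdot\alpha_j+\cI_j\omega_j\cdot\beta
\end{equation}
is bounded in $BV$. Helly's theorem and a diagonal argument give a subsequence along which all the functions \eqref{mom} converge, outside one null set, to their weak limits $(u(t),\varphi)_t$.

Fix $t$ outside this set, and consider any subsequence on which $\cD_j(t)$ is bounded. Along a further subsequence, $(u_j,V_j,\omega_j)(t)$ converges strongly in $\cH\times\R^3\times\R^3$. Its limit is $(\tilde u,V_{\tilde u},\omega_{\tilde u})$, where $\tilde u\in\cV$ is rigid on $S(t)$. We have $(\tilde u-u(t),\varphi)_t=0$ for every chosen $\varphi$ whose interval contains $t$. By Lemma \ref{density}, these are dense among the fields in $\cV$ which are rigid on $S(t)$. Hence $\tilde u=u(t)$.

It follows that for every $N$,
\[
\mathbf 1_{\{\cD_j\le N\}}\big(\|u_j-u\|_{L^2}+|V_j-V|+|\omega_j-\omega|\big)\to0\quad\text{for a.e. }t.
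\]
The expression in parentheses is uniformly bounded, and $|\{\cD_j>N\}|\le C/N$. Let $j\to\infty$ and then $N\to\infty$.
\end{proof}

\subsection{Passage to the limit}
Let $\varphi$ be one of the approximating test functions of Lemma \ref{density}. Test \eqref{pen} with $\varphi$, $\beta=\omega_\varphi$ and $\alpha_j=V_\varphi+\omega_\varphi\times(X_j-X)$. The friction term vanishes for large $j$, and $\alpha_j\to V_\varphi$ in $H^1(0,T)$. The products $\curl u_j\times u_j$ are bounded in $L^{4/3}(0,T;L^{6/5})$, and Lemma \ref{strong} identifies their weak limit as $\curl u\times u$. We obtain \eqref{WF} for this $\varphi$, and then for all test functions by Lemma \ref{density}.

Along a further subsequence, $E_j\to E$ and $\cG_j\to0$ almost everywhere. Also $E_j(0)=E(0)$ and $\cG_j(0)=0$. Lower semicontinuity of the dissipation gives \eqref{EI}. We have proved the following.

\begin{theorem}[Global existence]\label{thm1}
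Let $\Lambda$ satisfy Assumption \ref{wall} and let $b>0$. For all admissible initial data there exists a weak solution on $[0,\infty)$ in the sense of Definition \ref{weak}.
\end{theorem}

\section{Main Result II: Collision in Finite Time}

\begin{theorem}[Collision]\label{thm2}
There is $T_0<\infty$, depending only on the parameters and on an upper bound for $E(0)$, such that for every weak solution the body touches $\Gamma_-$ in every time interval of length $T_0$. Moreover, as $t\to\infty$,
\[
\dist(S(t),\Gamma_-)\to0\qquad\text{and}\qquad t^{-1}\lambda_-([0,t]\times S)\to F .
\]
\end{theorem}

\begin{proof}
Take $\varphi=\zeta(x'-X'(t))e_3$, for which $V_\varphi=e_3$ and $\omega_\varphi=0$. Since $u$ is rigid on $S(t)$, inequality \eqref{Korn} gives $|V|+|\omega|+\|u\|_{H^1}\le C\cD^{1/2}$. The volume integral in \eqref{WF} is therefore bounded by $C\cD$, and $|\cB(u,\varphi)|\le C\cD^{1/2}$. By \eqref{EI}, for a.e.\ $s<t$,
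\begin{equation}\label{impulse}
\big|(\lambda_--\lambda_+)\big((s,t]\times S\big)-F(t-s)\big|\le C\big(1+\sqrt{t-s}\,\big).
\end{equation}
Hence $\lambda_-((s,t]\times S)>0$ when $t-s$ is large, which proves the first claim.

It follows that $\dist(S(t),\Gamma_-)\le C\int_t^{t+T_0}\cD^{1/2}\to0$. Since $L>2$, the body does not touch $\Gamma_+$ at late times. So $\lambda_+$ has finite mass, and \eqref{impulse} gives the last claim.
\end{proof}

In particular, a body which initially touches the ceiling leaves it.

\section{Main Result III: The Contact and Release Times}

Let $S$ now be the closed unit ball. Its distance from the floor is $h=X_3-1\in[0,L_0]$, where $L_0=L-2$. Define
\begin{equation}\label{law}
\cP(h)=\frac{3\pi}2\log\frac1{h+h_*}+\frac{9\pi}2\log\frac1{h+h_*+b}.
\end{equation}

\begin{theorem}[Contact and release times]\label{thm3}
Let $E_0,\delta_0>0$. There are positive constants $C,h_1,\delta_1$, depending only on $\ell,L,\rho_s,F,E_0,\delta_0$, such that the following holds for every wall with $h_*\le h_1$ and $0<b\le1$, and for every weak solution.
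\begin{enumerate}
\item[(i)] Suppose $E(0)\le E_0$ and $\delta_0\le h(0)\le L_0-\delta_0$. Then the first contact is with the floor, at a time $T_c$ such that
\[
|FT_c-\cP(0)|\le C.
\]
More precisely, $|\cP(h(t))-Ft|\le C$ for all $0\le t\le T_c$.
\item[(ii)] Suppose $u^0=0$ and $h(0)=L_0$. Then $h(t)<L_0$ for all $t>0$. The first time $T_r$ at which $h=L_0-\delta_1$ satisfies
\[
|FT_r-\cP(0)|\le C.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In physical units, $\cP(0)/F$ is the expression in the abstract. For a deep bed, \eqref{hstar} gives $h_*=k^{2/5}a^{1/5}$, in agreement with the lubrication scaling of \cite{RL}. If $b$ is proportional to $\sqrt k$, then
\[
T_c=\frac{12\pi\mu a^2}{5F}\log\frac{a^2}k+O(1)\qquad\text{as }k\to0.
\]
For the thin layer of \cite{BFFG}, $h_*$ is comparable to $\min\{(\mu\varepsilon K_\tau)^{1/3},(\mu aK_n/\varepsilon)^{1/2}\}$.
\end{remark}

In the rest of the paper, $C$, $c$ and the constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ are \emph{independent of $\Lambda$, $b$ and $h$}. We assume that $b\le1$ and that $h_*\le\min(1,L_0)$ is sufficiently small.

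\subsection{The Reynolds equation}\label{secRey}
In this and the next two subsections we write points of $\Omega$ as $(x,z)$, with $x\in\T$ and $r=|x|$. The center of the ball is at $x=0$, $z=h+1$, with $0<h<L_0$. Unless indicated otherwise, integrals and the $L^2$ norm $\|\cdot\|$ are over $\T$, and $\nabla$, $\dv$, $\Delta$ act in $x$. We put
\[
\eta=h+h_*,\qquad \cL=\cL(h)=1+|\log\eta|,\qquad \T_o=\{x\in\T:r>1/4\}.
\]
Let $\chi$ be a smooth radial cut-off function, equal to $1$ for $r\le1/4$ and to $0$ for $r\ge1/2$.

Fix a smooth, radial, nondecreasing function $\gamma$ which equals $1-\sqrt{1-r^2}$ for $r\le1/2$, does not exceed this expression for $r\le1$, and is constant for $r\ge3/4$. The graph of $H=h+\gamma$ lies below the ball, and coincides with its surface for $r\le1/2$. We have
\[
H\asymp h+r^2,\qquad |\nabla H|^2+|J|^2\lesssim H\lesssim1,\qquad|\nabla^2H|\lesssim1,\qquad \Delta H\ge2\ \text{ for }r\le1/2.
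\]
The mobility of a film with slip on one side is
\[
M=M(H)=\frac{H^3(1+3\theta)}{12},\qquad\theta=\frac b{H+b}.
\]
Since $H\partial_H\theta=-\theta(1-\theta)$, it satisfies
\begin{equation}\label{Mb}
M\asymp H^3,\qquad|\nabla M|\lesssim H^{5/2},\qquad|\nabla^2M|+|\partial_hM|\lesssim H^2,\qquad|\nabla\partial_hM|\lesssim H^{3/2}.
\end{equation}
Assumption \ref{wall} and \eqref{hstar} give
\begin{equation}\label{symbol}
h_*^2\min(1,h_*s^2)\le\Lambda(s)\le h_*^2\max(1,h_*s^2).
\end{equation}

We define $q=q_h$ by
\begin{equation}\label{Rey}
\cA q:=-\dv(M\nabla q)+\Lambda q=\zeta\quad\text{on }\T,\qquad\int_{\T_o}q=0.
\end{equation}
The associated quadratic form is
\[
\cN(p)=\int M|\nabla p|^2+\int p\,\Lambda p,
\]
summed over components if $p$ is vector-valued. By the Lax--Milgram lemma and difference quotients, $\cA$ is an isomorphism from $H^{k+1}(\T)/\R$ onto the mean-zero elements of $H^{k-1}(\T)$, for every $k\ge0$. Thus $q$ is smooth in $(h,x)$ for $h>0$. By uniqueness it is even in $x$. The \emph{resistance} is
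\begin{equation}\label{Rdef}
R(h)=\int\zeta q=\cN(q)=\max_p\Big(2\int\zeta p-\cN(p)\Big).
\end{equation}

\begin{lemma}\label{resist}
We have $R(h)\asymp\eta^{-1}$ and $\int_h^{L_0}R=\cP(h)+O(1)$.
\end{lemma}

\begin{proof}
Let $q_0$ be the radial solution of $-M\nabla q_0=J$ which vanishes outside the support of $J$. Then $|q_0|\lesssim H^{-2}$ and $|\nabla q_0|\lesssim H^{-5/2}$. Put $R_0=\int|J|^2/M\asymp1/h$. Dropping $\Lambda$ in \eqref{Rdef} gives $R\le R_0$. Taking $p=q_0$ and using \eqref{symbol}, we get
\begin{equation}\label{RR0}
0\le R_0-R\le\int q_0\Lambda q_0\le h_*^2\|q_0\|^2+h_*^3\|\nabla q_0\|^2\lesssim h_*^2h^{-3}\qquad(h\ge h_*).
\end{equation}
Thus $R\asymp1/h$ for $h\ge Ch_*$. Since $M$ increases with $H$, the function $R$ is nonincreasing. Hence $R\gtrsim1/\eta$ for all $h$.

For the upper bound, let $J_*=\chi(x/\sqrt{h_*})J$ and write
\[
\int\zeta p=-\int(J-J_*)\cdot\nabla p+\int p\dv J_* .
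\]
By \eqref{symbol}, $1/\Lambda(s)\le h_*^{-2}+h_*^{-3}s^{-2}$. Therefore
\[
R\le\int\frac{|J-J_*|^2}M+h_*^{-2}\|\dv J_*\|^2+h_*^{-3}\|J_*\|^2\lesssim\frac1{h_*}.
\]
This proves the first claim. Together with \eqref{RR0}, it gives
\begin{equation}\label{RintR0}
\int_h^{L_0}R=\int_{\max(h,h_*)}^{L_0}R_0+O(1).
\end{equation}

For $r\le1/2$ we use $\gamma$ as a variable, so that $|J|^2\,2\pi r\,dr=\pi(\gamma+O(\gamma^2))\,d\gamma$. Since $1/M=3H^{-3}+9H^{-2}(H+4b)^{-1}$,
\[
R_0(h)=\frac{3\pi}{2h}+9\pi I(h)+O(1+|\log h|),\qquad I(h)=\int_0^\infty\frac{\gamma\,d\gamma}{(h+\gamma)^2(h+\gamma+4b)}.
\]
We have $|I(h)-1/(2h)|\lesssim b/h^2$, which we use for $h\ge b$. We also have $0\le I(h)\le(4b)^{-1}\log(1+4b/h)$, so $\int_0^bI\lesssim1$. Inserting these bounds in \eqref{RintR0} proves the second claim.
\end{proof}

\subsection{Uniform estimates for the pressure and the flux}
When $h\ll h_*$, the coefficient $M$ is very small near $x=0$. The next lemma shows that the wall compensates for this.

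\begin{lemma}\label{deriv}
We have $\cN(\nabla q)\lesssim\eta^{-2}$, and
\[
\|\Lambda q\|^2\lesssim\eta,\qquad\|\nabla\Lambda q\|^2\lesssim1,\qquad\|\Lambda\partial_hq\|^2\lesssim\eta^{-1}.
\]
\end{lemma}

\begin{proof}
Every smooth $p$ satisfies
\begin{equation}\label{K1}
\|\nabla p\|^2\lesssim\eta^{-3}\cN(p)+\eta^{-2}\cN(\nabla p).
\end{equation}
For $h\ge h_*$ this holds because $M\gtrsim\eta^3$. For $h\le h_*$ it follows from $s^2\le(h_*^{-3}+h_*^{-2}s^2)\Lambda(s)$, a consequence of \eqref{symbol}. Now $H\le\eta+H^3/\eta^2$, and $H^2\le\epsilon^2\eta^2+H^3/(\epsilon\eta)$ for $\epsilon>0$. So \eqref{K1} gives
\begin{align}
\int H|\nabla p|^2&\lesssim\eta^{-2}\cN(p)+\eta^{-1}\cN(\nabla p),\label{K2}\\
\int H^2|\nabla p|^2&\le C_\epsilon\eta^{-1}\cN(p)+C\epsilon^2\cN(\nabla p).\label{K3}
\end{align}

If $\cA p=\dv f$, then $\cN(p)\le\int|f|^2/M$. We apply this to
\[
\cA\partial_iq=\dv\big(\partial_iM\,\nabla q+(\zeta-1)e_i\big),\qquad\cA\partial_hq=\dv(\partial_hM\,\nabla q),
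\]
and to the first derivatives of these equations in $x$. The function $\zeta-1$ vanishes for $r\le1$. Using \eqref{Mb}, we find
\begin{align*}
\cN(\nabla q)&\lesssim1+\int H^2|\nabla q|^2,\\
\cN(\nabla^2q)&\lesssim1+\int H^2|\nabla^2q|^2+\int H|\nabla q|^2,\\
\cN(\partial_hq)&\lesssim\int H|\nabla q|^2,\\
\cN(\nabla\partial_hq)&\lesssim\int H^2|\nabla\partial_hq|^2+\int H|\nabla^2q|^2+\|\nabla q\|^2 .
\end{align*}
We estimate the terms with weight $H^2$ by \eqref{K3}, and absorb the highest derivatives on the left. For the other terms we use \eqref{K1} and \eqref{K2}. Starting from $\cN(q)\lesssim\eta^{-1}$, the four lines give in turn
\[
\cN(\nabla q)\lesssim\eta^{-2},\qquad\cN(\nabla^2q)\lesssim\eta^{-3},\qquad\cN(\partial_hq)\lesssim\eta^{-3},\qquad\cN(\nabla\partial_hq)\lesssim\eta^{-4}.
\]
Finally, \eqref{symbol} implies $\|\Lambda p\|^2\le\eta^2\cN(p)+\eta^3\cN(\nabla p)$. Apply this to $q$, $\nabla q$ and $\partial_hq$.
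\end{proof}

To localize these bounds we need a weighted estimate for the local part of $\cA$.

\begin{lemma}\label{weighted}
If $p,f_0,f_1$ are smooth and $-\dv(M\nabla p)=f_0+\dv f_1$ on $\T$, then
\[
\int H^5|\nabla p|^2\lesssim\int\Big(f_0^2+\frac{|f_1|^2}H\Big).
\]
\end{lemma}

\begin{proof}
We use a ground state substitution. Let $\Pi=k_0+\int_H^\infty d\tau/M(\tau)$ with $k_0\ge1$, so that $M\nabla\Pi=-\nabla H$. Add a constant to $p$ so that $v=p/\Pi$ has mean zero on $\T_o$. Testing the equation with $v$ gives
\[
\int M\Pi|\nabla v|^2+\frac12\int v^2\Delta H=\int(f_0v-f_1\cdot\nabla v).
\]
By Poincar\'e's inequality on $\T_o$, the second term is at least $\|v\|^2-C\int_{\T_o}|\nabla v|^2$. Moreover, $M\Pi\gtrsim H$ on $\T$ and $M\Pi\gtrsim k_0$ on $\T_o$. Fixing $k_0$ large, we obtain
\[
\int\big(H|\nabla v|^2+v^2\big)\lesssim\int\Big(f_0^2+\frac{|f_1|^2}H\Big).
\]
The claim follows from $|\nabla p|\lesssim H^{-2}|\nabla v|+H^{-5/2}|v|$.
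\end{proof}

The flux in the film is $Q=-M\nabla q$. By \eqref{Rey}, $\dv Q=\zeta-\Lambda q$.

\begin{lemma}\label{flux}
We have
\[
\int\Big(\frac{|Q|^2}{H^2}+\frac{|\nabla Q|^2}H\Big)+\|q\|^2_{H^1(\T_o)}\lesssim\cL,\qquad\|\nabla\dv Q\|\lesssim1,\qquad\|\partial_hQ\|^2\lesssim\eta^{-1}.
\]
\end{lemma}

\begin{proof}
Since $-\dv(M\nabla(q-q_0))=-\Lambda q$, Lemmas \ref{deriv} and \ref{weighted} give $\int|Q-J|^2/H\lesssim\eta$. Also $\int_{\{H>\eta\}}1/H\lesssim\cL$. Hence
\[
\int\frac{|Q|^2}{H^2}\lesssim\eta\int_{\{H\le\eta\}}\frac{|Q|^2}{H^3}+\int_{\{H>\eta\}}\Big(\frac1H+\frac{|Q-J|^2}{\eta H}\Big)\lesssim\cL .
\]
With Poincar\'e's inequality, this also bounds $q$ in $H^1(\T_o)$.

On $\{H\le\eta\}$ we have $|\dv Q|^2/H\lesssim\eta^2M|\nabla^2q|^2+\eta M|\nabla q|^2$. On the complement we have $|\dv Q|^2/H\lesssim1/H+|\Lambda q|^2/\eta$. Therefore $\int|\dv Q|^2/H\lesssim\cL$. Next, $|\curl Q|\le|\nabla M||\nabla q|\lesssim|Q|/\sqrt H$. The identity $\|\nabla f\|^2=\|\dv f\|^2+\|\curl f\|^2$, applied to $f=Q/\sqrt H$, now gives $\int|\nabla Q|^2/H\lesssim\cL$.

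The bound on $\nabla\dv Q$ follows from Lemma \ref{deriv}. Finally, apply Lemma \ref{weighted} to $\partial_hq$, with $f_0=-\Lambda\partial_hq$ and $f_1=\partial_hM\,\nabla q$. It gives $\int H^5|\nabla\partial_hq|^2\lesssim\eta^{-1}$. The last bound follows from $\partial_hQ=-\partial_hM\,\nabla q-M\nabla\partial_hq$.
\end{proof}

\subsection{Construction of the test function}
In the gap $G=\{(x,z):0<z<H(x)\}$ define
\[
\psi=\frac{(H-z)(z+\theta H)}{2M},\qquad\Theta=\int_z^H\psi\,dz .
\]
Then $\partial_z^2\psi=-1/M$, and
\begin{equation}\label{profile}
\Theta=1,\quad b\,\partial_z\psi=\psi\quad\text{at }z=0;\qquad\Theta=\psi=0,\quad M\partial_z\psi=-\kappa\quad\text{at }z=H,
\end{equation}
where $\kappa=(1+\theta)H/2$. The function $\Theta$ is a smooth function of $(z/H,\theta)\in[0,1]^2$. Hence
\begin{equation}\label{Theta}
|\partial_H^i\partial_z^k\Theta|\lesssim H^{-i-k},\qquad i+k\le2.
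\end{equation}
We set
\[
W_h=\big(-Q\psi,\ -\dv(Q\Theta)\big)\ \text{ in }G,\qquad W_h=0\ \text{ in }\Omega\setminus G .
\]
This field is solenoidal and vanishes at $z=H$. It is Lipschitz in $(h,x,z)$, locally in $h$, and belongs to $\cV$. Its third component on $\Gamma_-$ is $\Lambda q-\zeta$.

For a field $v$, let $v^\sharp(x,z)=(v',-v_3)(x,L-z)$ be its reflection. Our test field is
\[
w_h=\zeta e_3+W_h-(W_{L_0-h})^\sharp\in\cV .
\]
It equals $e_3$ on the ball. Its third component is $\Lambda q_h$ on $\Gamma_-$ and $\Lambda q_{L_0-h}$ on $\Gamma_+$. Put
\[
\bR=R(h)+R(L_0-h),\qquad\bL=\cL(h)+\cL(L_0-h).
\]
By Lemma \ref{resist}, $1\le\bL\lesssim\bR$.

\begin{lemma}\label{wbounds}
For all $u\in\cV$,
\[
\|w_h\|_{L^3(\Omega)}^2+\|\nabla_xw_h\|^2_{L^2(\Omega)}\lesssim\bL,\qquad\cB(w_h,w_h)\lesssim\bR,\qquad\Big|\int_\Omega u\cdot\partial_hw_h\Big|\lesssim\bR^{1/2}\|u\|_{H^1(\Omega)}.
\]
\end{lemma}

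\begin{proof}
By symmetry it suffices to consider $W=W_h$ and the terms on $\Gamma_-$. From \eqref{Theta} we get $|W'|+H|\partial_zW'|\lesssim|Q|/H$, and
\begin{equation}\label{Wpt}
|\nabla_xW'|+|\partial_zW_3|\lesssim\frac{|\nabla Q|}H+\frac{|Q|}{H^{3/2}},\qquad
|\nabla_xW_3|\lesssim|\nabla\dv Q|+\frac{|\nabla Q|}{H^{1/2}}+\frac{|Q|}H .
\end{equation}
Lemma \ref{flux} and \eqref{Rdef} then give
\begin{equation}\label{WL2}
\int_G\big(|\nabla_xW|^2+|\partial_zW_3|^2\big)\lesssim\cL,\qquad\int_G|\partial_zW'|^2\lesssim R .
\end{equation}
On $\Gamma_-$ we have $|W'|^2/b\lesssim\theta^2|Q|^2/(bH^2)\le|Q|^2/H^3$, and the Darcy term is $\int q\Lambda q\le R$. This proves the bound on $\cB(w_h,w_h)$.

Since $W_3=0$ on $\Gamma_+$, Sobolev's inequality and \eqref{WL2} bound $W_3$ in $L^3(\Omega)$. For $W'$, the embedding $H^1(\T)\subset L^4(\T)$ gives
\[
\int_G|W'|^3\lesssim\int\frac{|Q|^3}{H^2}\le\Big\|\frac QH\Big\|\,\Big\|\frac Q{\sqrt H}\Big\|_{L^4}^2\lesssim\cL^{3/2}.
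\]

Finally, let $\Phi=\partial_h(Q\Theta)$ in $G$. It vanishes at $z=H$, and $\partial_hW=(\partial_z\Phi,-\dv\Phi)$. By \eqref{Theta},
\[
|\Phi|+H|\partial_z\Phi|\lesssim f:=|\partial_hQ|+|Q|/H,\qquad\|f\|^2\lesssim\eta^{-1}\lesssim R .
\]
The function $u^*(x)=\sup_{0<z<L}|u(x,z)|$ satisfies $\|u^*\|\lesssim\|u\|_{H^1(\Omega)}$. Thus
\[
\Big|\int_Gu\cdot\partial_hW\Big|=\Big|\int_G\big(u'\cdot\partial_z\Phi+\nabla_xu_3\cdot\Phi\big)\Big|\lesssim\int fu^*+\|f\|\,\|u\|_{H^1(\Omega)}\lesssim R^{1/2}\|u\|_{H^1(\Omega)}.\qedhere
\]
\end{proof}

The next estimate says that $w_h$ is almost a Stokes flow. No symmetry of $u$ is assumed.

\begin{proposition}\label{pairing}
Let $u\in\cV$ be rigid on the ball, with velocities $V,\omega$. Then
\[
\big|\cB(u,w_h)-\bR\,V_3\big|\lesssim\bL^{1/2}\|u\|_{H^1(\Omega)},\qquad \bR\,V_3^2\lesssim\cB(u,u).
\]
\end{proposition}

\begin{proof}
We write $\approx$ for equality up to $O(\cL^{1/2}\|u\|_{H^1(\Omega)})$. The volume integral containing $D(\zeta e_3)$ is such an error. Since $u_3$ has mean zero on $\Gamma_-$, the contribution of the lower gap is
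\[
\cB_-=2\int_GD(u):D(W)+\frac1b\int_{\Gamma_-}u'\cdot W'+\int_{\Gamma_-}u_3\,q,\qquad W=W_h.
\]
We show that $\cB_-\approx R(h)V_3$. By \eqref{WL2},
\begin{equation}\label{split}
2\int_GD(u):D(W)\approx\int_G\nabla_xu_3\cdot\partial_zW'+\int_G\partial_zu'\cdot\partial_zW'.
\end{equation}
Let $U(x)=u(x,H(x))$. Then $\|U\|+|V|+|\omega|\lesssim\|u\|_{H^1(\Omega)}$, and for $r\le1/2$,
\begin{equation}\label{U}
U_3=V_3+\omega_1x_2-\omega_2x_1,\qquad U'=V'+(\gamma-1)(\omega_2,-\omega_1)+\omega_3x^\perp .
\end{equation}

\emph{The first term in \eqref{split}.} Let $f=\dv W'(\cdot,0)$. By \eqref{Wpt}, $\int Hf^2\lesssim\cL$. Integrating by parts in $z$ and then in $x$, first for smooth $u_3$, gives
\[
\int_G\nabla_xu_3\cdot\partial_zW'=\int_G\partial_zu_3\dv W'+\int u_3(\cdot,0)f\approx\int U_3f\approx\int\chi U_3f .
\]
Here we used $|u_3(x,0)-U_3(x)|^2\le H\int_0^H|\partial_zu_3|^2dz$, and $H\gtrsim1$ on the support of $1-\chi$. By \eqref{U}, $\chi U_3$ is smooth. The last integral equals $-\int\nabla(\chi U_3)\cdot W'(\cdot,0)$, which is $\approx0$ because $|W'|\lesssim|Q|/H$.

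\emph{The second term in \eqref{split}.} We have $W'=M\psi\nabla q$, so $\partial_z^2W'=-\nabla q$. Integrating by parts in $z$ and using \eqref{profile}, we find
\[
\int_G\partial_zu'\cdot\partial_zW'+\frac1b\int_{\Gamma_-}u'\cdot W'=\int\nabla q\cdot\Big(\int_0^Hu'\,dz\Big)-\int\kappa\,U'\cdot\nabla q .
\]
Incompressibility gives $\dv\int_0^Hu'\,dz=U'\cdot\nabla H-U_3+u_3(\cdot,0)$. After integration by parts, the term with $u_3(\cdot,0)$ cancels the Darcy term in $\cB_-$. Hence
\[
\cB_-\approx\int\big(qU_3-qU'\cdot\nabla H-\kappa U'\cdot\nabla q\big)\approx\int\chi\big(qU_3-qU'\cdot\nabla H-\kappa U'\cdot\nabla q\big),
\]
where the last step uses the bound on $\|q\|_{H^1(\T_o)}$.

Now insert \eqref{U}. The function $q$ is even, and $\chi,H,\kappa$ are radial. So the terms containing $V'$, $\omega_1$ or $\omega_2$ are odd and integrate to zero. The terms containing $\omega_3$ vanish because $x^\perp\cdot\nabla H=0$ and $\dv(\chi\kappa x^\perp)=0$. We are left with
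\[
\cB_-\approx V_3\int\chi q\approx V_3\int\zeta q=R(h)V_3 .
\]

Apply this result to $-u^\sharp$, with gap $L_0-h$. It shows that the upper gap contributes $R(L_0-h)V_3$, up to $O(\cL(L_0-h)^{1/2}\|u\|_{H^1(\Omega)})$. This proves the first estimate. By Lemma \ref{wbounds}, \eqref{Korn} and the Cauchy--Schwarz inequality, it implies $\bR|V_3|\lesssim\bR^{1/2}\cB(u,u)^{1/2}$, which is the second.
\end{proof}

\subsection{The equation for the gap}
Given a weak solution, define
\[
\cY(h)=\int_h^{L_0}R-\int_{L_0-h}^{L_0}R,\qquad Y(t)=\cY(h(t)).
\]
The function $\cY$ is Lipschitz on $[0,L_0]$, with derivative $-\bR$. One of $h$ and $L_0-h$ is at least $L_0/2$, and $\cP$ is bounded below. So Lemma \ref{resist} gives
\begin{equation}\label{Yb}
\cY(h)=\cP(h)-\cP(L_0-h)+O(1),\qquad\bL\lesssim1+|\cY|,\qquad h\lesssim e^{-\cY/6\pi},\qquad L_0-h\lesssim e^{\cY/6\pi}.
\end{equation}

\begin{proposition}\label{gap}
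For a.e.\ $s<t$ such that there is no contact on $[s,t]$, and also for $s=0$ under the same condition,
\begin{equation}\label{gapeq}
|Y(t)-Y(s)-F(t-s)|\lesssim(\bL K)^{1/2}(s)+(\bL K)^{1/2}(t)+\int_s^t\bL^{1/2}\big(\cD^{1/2}+\cD\big).
\end{equation}
\end{proposition}

\begin{proof}
The field $\varphi(t,x',x_3)=w_{h(t)}(x'-X'(t),x_3)$ is Lipschitz on compact time intervals without contact. It is a test function there, with $V_\varphi=e_3$ and $\omega_\varphi=0$. By \eqref{WF},
\[
(u,\varphi)_t-(u,\varphi)_s+\int_s^t\cB(u,\varphi)+F(t-s)=\int_s^t\!\!\int_\Omega\big(u\cdot\partial_t\varphi-(\curl u\times u)\cdot\varphi\big).
\]
Proposition \ref{pairing} gives $\cB(u,\varphi)=-\dot Y+O(\bL^{1/2}\cD^{1/2})$. Next, $\partial_t\varphi=V_3\,\partial_hw_h-V'\cdot\nabla_xw_h$, and $|V_3|\lesssim(\cD/\bR)^{1/2}$. By Lemma \ref{wbounds},
\[
\Big|\int_\Omega u\cdot\partial_t\varphi\Big|+\|\curl u\|_{L^2}\|u\|_{L^6}\|\varphi\|_{L^3}\lesssim\bL^{1/2}\cD,\qquad|(u,\varphi)_t|\lesssim(\bL K)^{1/2}.\qedhere
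\]
\end{proof}

\subsection{The contact time}
\begin{proof}[Proof of Theorem \ref{thm3}(i)]
Let $T_c$ be the first time of contact with either wall. It is finite by Theorem \ref{thm2}. The function $e=K+Fh=E-F$ is nonnegative and satisfies \eqref{EI}. In particular $\int_0^\infty\cD\le E_0$. By \eqref{Korn}, $K\lesssim\cD$.

\emph{Step 1: A linear bound.} Let $Y^*(t)=1+\max_{[0,t]}|Y|$. For $t<T_c$, \eqref{Yb} and \eqref{gapeq} with $s=0$ give
\[
Y^*(t)\lesssim1+t+Y^*(t)^{1/2}(1+t)^{1/2}.
\]
Hence $\bL\lesssim Y^*\lesssim1+t$. Therefore, for a.e.\ $t<T_c$,
\begin{equation}\label{star}
|Y(t)-Ft|\lesssim1+\big((1+t)K(t)\big)^{1/2}+\int_0^t(1+s)^{1/2}\big(\cD^{1/2}+\cD\big)\,ds .
\end{equation}
By Young's inequality and continuity, for all $t<T_c$,
\begin{equation}\label{lower}
Y(t)\ge\frac F2t-C_1-C_1N(t),\qquad N(t)=\int_0^t(1+s)\cD(s)\,ds .
\end{equation}

\emph{Step 2: The gap closes at least exponentially.} We claim that
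\begin{equation}\label{linear}
Y(t)\ge\frac F4t-C\qquad(0\le t<T_c).
\end{equation}
Let $0<\epsilon\le F/(4C_1)$ and $t_0\ge1$ be constants to be fixed, and put $t_1=t_0\exp(4E_0/\epsilon)$. For $t\le t_1$, Step 1 gives \eqref{linear}. So we may assume $T_c>t_1$.

By Fubini's theorem,
\[
\int_1^\infty\Big(\frac{N(t)}t+\cD(t)\Big)\frac{dt}t\le3E_0 .
\]
Thus there is $s\in(t_0,t_1)$, outside the exceptional null sets, with $N(s)\le\epsilon s$ and $\cD(s)\le\epsilon$. By \eqref{lower}, $Y(s)\ge Ft_0/4-C_1$. By \eqref{Yb}, $h(s)\le\epsilon$ if $t_0$ is large in terms of $\epsilon$. Hence
\[
\int_s^\infty\cD\le e(s)\le C_2\epsilon,
\]
with $C_2$ independent of $\epsilon$ and $t_0$. It follows that $N(t)\le(1+2C_2)\epsilon t$ for $t\ge s$. Fix $\epsilon$ so that $C_1(1+2C_2)\epsilon\le F/4$, and then fix $t_0$. Now \eqref{lower} gives \eqref{linear}.

\emph{Step 3: The energy decays exponentially.} By \eqref{Yb} and \eqref{linear}, $h(t)\lesssim\exp(-ct)$ for $t<T_c$. The function $Z(t)=\int_t^\infty\cD$ therefore satisfies
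\[
Z\le e\le-C\dot Z+C\exp(-ct)\qquad\text{a.e. in }(0,T_c).
\]
So $Z(t)\lesssim\exp(-ct)$ on $[0,T_c]$, with a smaller $c$. For a.e.\ $t\in(1,T_c)$ we deduce
\[
K(t)\le\int_{t-1}^te\lesssim Z(t-1)+\exp(-ct)\lesssim\exp(-ct).
\]

\emph{Step 4: Conclusion.} Split the integral in \eqref{star} into unit intervals and use Step 3. This shows that $|Y(t)-Ft|\le C$, and by continuity the bound holds on $[0,T_c]$.

In particular $Y\ge-C$, so $\cP(L_0-h)\le\cP(h)+C$ by \eqref{Yb}. One of these two values of $\cP$ is always bounded, and hence $|\cP(L_0-h(t))|\le C_3$ on $[0,T_c]$. This proves $|\cP(h(t))-Ft|\le C$. If $h_1$ is small, then $\cP(0)>C_3$, so $h(T_c)\ne L_0$. Thus $h(T_c)=0$.
\end{proof}

\subsection{The release time}
\begin{proof}[Proof of Theorem \ref{thm3}(ii)]
Put $\delta=L_0-h$ and $Z_0(t)=\int_0^t\cD$. The energy inequality reads $K+Z_0\le F\delta$ almost everywhere. By continuity, $Z_0\le F\delta$ everywhere.

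Suppose that $\delta(t_0)=0$ for some $t_0>0$. Then $u=0$ on $(0,t_0)$, and the ball rests against the ceiling. Testing \eqref{WF} with $\zeta(x'-X')e_3$ gives $Ft+\lambda_+([0,t]\times S)=0$ for a.e.\ $t<t_0$, which is impossible. Hence $\delta>0$ for $t>0$.

Let $\delta_1\le\min(1,L_0)/2$. The time $T_r$ is finite by Theorem \ref{thm2}. On $(0,T_r]$ there is no contact, and $\bL\lesssim\delta^{-1/2}\lesssim Z_0^{-1/2}$. Consequently,
\[
\bL K\lesssim\delta^{1/2},\qquad\int_0^t\bL\cD\lesssim Z_0(t)^{1/2}\lesssim\delta(t)^{1/2}.
\]
By Proposition \ref{gap} and continuity, for $0\le s\le t\le T_r$ with $t-s\le1$,
\begin{equation}\label{unit}
|Y(t)-Y(s)-F(t-s)|\le C_4\big(\delta(s)^{1/4}+\delta(t)^{1/4}\big),
\end{equation}
where $C_4$ does not depend on $\delta_1$. Fix $\delta_1$ so that $2C_4\delta_1^{1/4}\le F/2$.

We have $Y(T_r)=O(1)$. By \eqref{unit}, $Y(T_r-k)\le C-Fk/2$ for integers $0\le k\le T_r$. By \eqref{Yb}, $\delta(T_r-k)\lesssim\exp(-ck)$. Now sum \eqref{unit} over the partition of $[0,T_r]$ by the points $T_r-k$. Since $\delta(0)=0$, the errors form a convergent series, and
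\[
|Y(T_r)-Y(0)-FT_r|\le C .
\]
As $Y(0)=-\cP(0)+O(1)$, the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ager} C. Ager, B. Schott, A.-T. Vuong, A. Popp and W. A. Wall. A consistent approach for fluid-structure-contact interaction based on a porous flow model for rough surface contact. arXiv:1809.04004, 2018.

\bibitem{BCM} C. Bost, G.-H. Cottet and E. Maitre. Convergence analysis of a penalization method for the three-dimensional motion of a rigid body in an incompressible viscous fluid. \emph{SIAM J. Numer. Anal.}, 48:1313--1337, 2010.

\bibitem{Brenner} H. Brenner. The slow motion of a sphere through a viscous fluid towards a plane surface. \emph{Chem. Eng. Sci.}, 16:242--251, 1961.

\bibitem{BFFG} E. Burman, M. A. Fern\'andez, S. Frei and F. M. Gerosa. A mechanically consistent model for fluid-structure interactions with contact including seepage. \emph{Comput. Methods Appl. Mech. Engrg.}, 392:114637, 2022.

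\bibitem{CFGVV} M. Champion, M. A. Fern\'andez, C. Grandmont, F. Vergnet and M. Vidrascu. On the analysis of a mechanically consistent model of fluid-structure-contact interaction. \emph{Math. Eng.}, 6, 2024.

\bibitem{CN} N. V. Chemetov and \v S. Ne\v casov\'a. The motion of the rigid body in the viscous fluid including collisions. Global solvability result. \emph{Nonlinear Anal. Real World Appl.}, 34:416--445, 2017.

\bibitem{Benchmark} D. C. Corti, J. Fara, M. A. Fern\'andez, S. Frei, T. Knoke, S. Schwarzacher, K. T\r uma and T. Wick. A numerical benchmark for fluid--structure--contact interaction. arXiv:2609.18854, 2026.

\bibitem{CoxBrenner} R. G. Cox and H. Brenner. The slow motion of a sphere through a viscous fluid towards a plane surface. II. Small gap widths, including inertial effects. \emph{Chem. Eng. Sci.}, 22:1753--1777, 1967.

\bibitem{Feireisl} E. Feireisl. On the motion of rigid bodies in a viscous incompressible fluid. \emph{J. Evol. Equ.}, 3:419--441, 2003.

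\bibitem{Galdi} G. P. Galdi. \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}. Second edition, Springer, 2011.

\bibitem{GH10} D. G\'erard-Varet and M. Hillairet. Regularity issues in the problem of fluid structure interaction. \emph{Arch. Ration. Mech. Anal.}, 195:375--407, 2010.

\bibitem{GH14} D. G\'erard-Varet and M. Hillairet. Existence of weak solutions up to collision for viscous fluid-solid systems with slip. \emph{Comm. Pure Appl. Math.}, 67, 2014.

\bibitem{GHW} D. G\'erard-Varet, M. Hillairet and C. Wang. The influence of boundary conditions on the contact problem in a 3D Navier--Stokes flow. \emph{J. Math. Pures Appl.}, 103:1--38, 2015.

\bibitem{GR} V. Girault and B. Rivi\`ere. DG approximation of coupled Navier--Stokes and Darcy equations by Beaver--Joseph--Saffman interface condition. \emph{SIAM J. Numer. Anal.}, 47:2052--2089, 2009.

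\bibitem{Goren} S. L. Goren. The hydrodynamic force resisting the approach of a sphere to a plane permeable wall. \emph{J. Colloid Interface Sci.}, 69:78--85, 1979.

\bibitem{Hesla} T. I. Hesla. \emph{Collisions of Smooth Bodies in Viscous Fluids: A Mathematical Investigation}. PhD thesis, University of Minnesota, 2004.

\bibitem{Hillairet} M. Hillairet. Lack of collision between solid bodies in a 2D incompressible viscous flow. \emph{Comm. Partial Differential Equations}, 32:1345--1371, 2007.

\bibitem{HK} M. Hillairet and T. Kela\"\i. Justification of lubrication approximation: an application to fluid/solid interactions. arXiv:1506.04690, 2015.

\bibitem{HT} M. Hillairet and T. Takahashi. Collisions in three-dimensional fluid structure interaction problems. \emph{SIAM J. Math. Anal.}, 40:2451--2477, 2009.

\bibitem{HTresca} M. Hillairet and T. Takahashi. Existence of contacts for the motion of a rigid body into a viscous incompressible fluid with the Tresca boundary conditions. arXiv:1912.01882, 2019.

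\bibitem{KSF} S. Khabthani, A. Sellier and F. Feuillebois. Lubricating motion of a sphere towards a thin porous slab with Saffman slip condition. \emph{J. Fluid Mech.}, 867, 2019.

\bibitem{KWDM} D. J. Knox, S. K. Wilson, B. R. Duffy and S. McKee. Porous squeeze-film flow. \emph{IMA J. Appl. Math.}, 80:376--409, 2015.

\bibitem{Nir} A. Nir. On the departure of a sphere from contact with a permeable membrane. \emph{J. Engrg. Math.}, 15:65--75, 1981.

\bibitem{Oschmann} F. Oschmann. To collide, or not to collide, that is the question -- a survey. arXiv:2408.00010, 2024.

\bibitem{RHLS} G. Z. Ramon, H. E. Huppert, J. R. Lister and H. A. Stone. On the hydrodynamic interaction between a particle and a permeable surface. \emph{Phys. Fluids}, 25:073103, 2013.

\bibitem{RL} R. B. Reboucas and M. Loewenberg. Near-contact approach of two permeable spheres. \emph{J. Fluid Mech.}, 925, 2021.

\bibitem{RS} R. Rossi and G. Savar\'e. Tightness, integral equicontinuity and compactness for evolution problems in Banach spaces. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 2:395--431, 2003.

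\bibitem{Saffman} P. G. Saffman. On the boundary condition at the surface of a porous medium. \emph{Stud. Appl. Math.}, 50:93--101, 1971.

\bibitem{SST} J. A. San Mart\'in, V. Starovoitov and M. Tucsnak. Global weak solutions for the two-dimensional motion of several rigid bodies in an incompressible viscous fluid. \emph{Arch. Ration. Mech. Anal.}, 161:113--147, 2002.

\bibitem{Sherwood} J. D. Sherwood. The force on a sphere pulled away from a permeable half-space. \emph{PhysicoChem. Hydrodyn.}, 10:3--12, 1988.

\bibitem{TW} K. Tawri and N. Ward. Finite-time contact in fluid-elastic structure interaction: Navier-slip coupling condition. arXiv:2604.06362, 2026.

\end{thebibliography}
\end{document}
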